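\documentclass[11pt,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{mathptmx,microtype}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\Li}{\operatorname{Li}_2}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title[An exact formula for score sequences]
{An exact formula for the number of score sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $S_n$ count the score sequences of tournaments with $n$ teams.
Kolesnik (2023) found the constant $c$ for which $S_n\sim c4^n/n^{5/2}$.
We sharpen this to an identity: $S_n$ is the sum of an explicit, absolutely
convergent series over roots of unity, in the manner of Rademacher's series
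for the partition function. The first $Q$ terms give $S_n$ with error
$O(4^{n/(Q+1)}/n^{5/2})$, and for large $n$ it is the nearest integer to the
sum of $O(n/\log n)$ terms. The formula holds more generally when every two
teams meet $r$ times. We also obtain complete asymptotic expansions, prove
Stockmeyer's conjecture on self-complementary score sequences, and show that
the generating function of $S_n$ satisfies no algebraic differential equation.
\end{abstract}

\maketitle

\section{Introduction}\label{S_intro}

In a {\it tournament}, every two of $n$ teams meet once, and each game has a
winner. Sorting the teams' numbers of wins from smallest to largest gives the
{\it score sequence}. The standard reference is Moon \cite{Moo68}.

The number $S_n$ of score sequences was tabulated for small $n$ by MacMahon
\cite{Mac20}. Erd\H{o}s and Moser (see \cite{Moo68}) found its exponential
growth rate, and its order $4^n/n^{5/2}$ was determined by Winston and
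Kleitman \cite{WK83} and Kim and Pittel \cite{KP00}. Claesson, Dukes,
Frankl\'in and Stef\'ansson \cite{CDFS23} proved a recurrence for $S_n$ in
terms of the Erd\H{o}s--Ginzburg--Ziv numbers $N_n$, from which Kolesnik
\cite{Kol23} deduced that
\begin{equation}\label{E_old}
S_n=(1+o(1))\frac{e^\lambda}{2\sqrt\pi}\frac{4^n}{n^{5/2}},
\qquad \lambda=\sum_{k=1}^\infty\frac{N_k}{k4^k}.
\end{equation}
Donderwinkel and Kolesnik \cite{DK24} have since studied these asymptotics
through random walks, and Bassan, Donderwinkel and Kolesnik \cite{BDK24} have
given a short proof. We know of no estimate in the literature that is sharper
than \eqref{E_old}. The recurrence can be unrolled into a finite sum over
permutations \cite{CDFS23}, but that sum does not display the size of $S_n$.

We show that \eqref{E_old} describes the first term of a series which is both
asymptotic and exact. We allow every two teams to meet $r\ge1$ times, and from
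now on $S_n$ counts the score sequences in this setting, with $S_0=1$. Put
\[
p=r+1,\qquad \sigma=(-1)^r,\qquad \rho=\frac{r^r}{p^p},\qquad
h(\alpha)=\frac{\sin^p(p\alpha)}{\sin(\alpha)\sin^r(r\alpha)}.
\]
For ordinary tournaments, $r=1$, $\rho=1/4$ and $h(\alpha)=4\cos^2\alpha$.

Let $\Li$ be the principal branch of the dilogarithm. On its cut $(1,\infty)$
we assign it the average of its two boundary values, which is real. With
$\log_+=\max\{\log,0\}$ and $\varphi$ Euler's totient function, define
\[
L(z)=\frac1\pi\int_0^{\pi/p}\Li(zh(\alpha))\,d\alpha,
\qquad
J(t)=\int_0^{\pi/p}\log_+(th(\alpha))\,d\alpha
\]
and
\begin{equation}\label{E_Lambda}
\Lambda(x)=\sum_{m=1}^\infty\frac{\varphi(m)}{m^2}L(\sigma^{m+1}x^m),
\qquad |x|<1.
\end{equation}

Let $Z_q$ be the set of $\zeta\in\CC$ for which $q$ is the least positive
solution $m$ of $\sigma^{m+1}\zeta^m=1$, and let $M_q$ be the set of all
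positive solutions for such a $\zeta$. If $r$ is even, these are the primitive
$q$th roots of unity and the multiples of $q$. If $r$ is odd, they are the
negatives of the primitive $2q$th roots of unity and the odd multiples of $q$.
The terms of our series are the real numbers
\begin{equation}\label{E_Tq}
T_q(n)=\frac1\pi\sum_{\zeta\in Z_q}\zeta^{-n}
\int_{\rho^{1/q}}^1e^{\Lambda(\zeta t)}\sin B_q(t)\,\frac{dt}{t^{n+1}},
\end{equation}
where
\[
B_q(t)=\sum_{m\in M_q}\frac{\varphi(m)}{m^2}J(t^m).
\]
The last sum is finite for each $t<1$, since $J$ vanishes on $[0,\rho]$.

\begin{thm}\label{T_main}
For all $r\ge1$ and $n\ge0$,
\begin{equation}\label{E_exact}
S_n=\sum_{q=1}^\infty T_q(n).
\end{equation}
The integrals in \eqref{E_Tq} and the series \eqref{E_exact} converge
absolutely. Moreover,
\begin{equation}\label{E_bound}
|T_q(n)|\le C\,\frac{\rho^{-n/q}}{q^{1+\kappa}(1+n/q)^{5/2}}
\end{equation}
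for all $n\ge0$ and $q\ge1$, where
\[
\kappa=\frac{3}{\pi^3}\int_0^{\pi/p}(\log_+h(\alpha))^2\,d\alpha>0.
\]
\end{thm}

Throughout, $C$ denotes a constant that depends only on $r$ and may change
from line to line. When $r=1$, we have $\kappa\approx0.111$. Decimal values
are given for illustration and are not used in any proof.

In geometric terms, Theorem \ref{T_main} counts the non-decreasing lattice
points in every integer dilate of the permutahedron. Its form is modeled on
the formulas of Hardy and Ramanujan \cite{HR18} and Rademacher \cite{Rad37}
for the partition function, but the proof uses no modular transformation.

The generating function $S(x)=\sum_nS_nx^n$ has radius of convergence $\rho$.
It continues analytically to the unit disc with infinitely many radial slits
removed, and $T_q(n)$ is the contribution of the slits that begin at radius
$\rho^{1/q}$. Collecting finitely many such contributions is standard
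singularity analysis \cite{FO90}. The difficulty is at the unit circle, where
the slits become dense. Our main estimate, Proposition \ref{P_decay}, shows
that the continuation of $S(x)$ {\it tends to zero in mean} there. As a
result, the series converges and leaves no remainder.

\subsection{Truncating the series}

Partial sums of \eqref{E_exact} approximate $S_n$ with exponentially small
relative error.

\begin{corollary}\label{C_trunc}
For each fixed $Q\ge1$, as $n\to\infty$,
\begin{equation}\label{E_trunc}
S_n=\sum_{q=1}^QT_q(n)+O\left(\frac{\rho^{-n/(Q+1)}}{n^{5/2}}\right).
\end{equation}
If $c>\kappa^{-1}\log(1/\rho)$, then for all large $n$ the integer nearest to
$\sum_{q\le cn/\log n}T_q(n)$ is $S_n$.
\end{corollary}

For ordinary tournaments, a single term already reduces the error
$o(4^n/n^{5/2})$ in \eqref{E_old} to $O(2^n/n^{5/2})$, and
$\kappa^{-1}\log4\approx12.5$.

\subsection{Asymptotic expansions}

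For general $r$, put
\begin{equation}\label{E_Nn}
N_n=\frac1{pn}\sum_{d\mid n}\sigma^{n+d}\varphi(n/d)\binom{pd}{d},
\end{equation}
and
\[
\lambda=\sum_{k=1}^\infty\frac{N_k\rho^k}{k},\qquad
\nu=\sum_{k=1}^\infty N_k\rho^k.
\]
When $r=1$, \eqref{E_Nn} is the known formula for the
Erd\H{o}s--Ginzburg--Ziv numbers (see \cite{CDFS23,BDK24}), so $\lambda$ is as
in \eqref{E_old}.

\begin{corollary}\label{C_exp}
There are functions $c_{q,k}(n)$, periodic in $n$ with period dividing $2q$,
such that for fixed $q$ and $K$,
\[
T_q(n)=\frac{\rho^{-n/q}}{n^{5/2}}
\left(\sum_{k=0}^{K-1}\frac{c_{q,k}(n)}{n^k}+O(n^{-K})\right).
\]
The leading coefficient is
\[
c_{q,0}(n)=\frac{\varphi(q)}{\sqrt{2\pi rpq}}
\sum_{\zeta\in Z_q}\zeta^{-n}e^{\Lambda(\zeta\rho^{1/q})}.
\]
In particular, $S_n$ has a complete asymptotic expansion in powers of $1/n$,
beginning
\begin{equation}\label{E_second}
S_n=\frac{e^\lambda}{\sqrt{2\pi rp}}\frac{\rho^{-n}}{n^{5/2}}
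\left(1+\left(\frac{5\nu}{2}-\frac{rp+1}{12rp}\right)\frac1n+O(n^{-2})\right).
\end{equation}
\end{corollary}

The functions $n\mapsto\zeta^{-n}$ are linearly independent, so no $c_{q,0}$
vanishes identically. Hence the error term in \eqref{E_trunc} is best possible
for every $Q$.

When $r=1$, the coefficient of $1/n$ in \eqref{E_second} is
$5\nu/2-1/8\approx1.56$. At $n=32$, for instance, the ratio of $S_n$ to the
main term in \eqref{E_old} is about $1.048$, and $1+1.56/32\approx1.049$.

\subsection{Irreducible subscores}

Our remaining results use the analytic continuation of $S(x)$, but not its
decay.

Let $S_{n,m}$ count the score sequences $s$ with $m$ {\it irreducible
subscores}, meaning that $s_1+\cdots+s_k=r\binom k2$ for exactly $m$ values
$1\le k\le n$. Those with $m=1$ are called {\it strong}. For $r=1$, the limit
of $S_{n,m}/S_n$ was found in \cite{Kol23}. We add the first correction.

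\begin{corollary}\label{C_irr}
For fixed $r,m\ge1$, as $n\to\infty$,
\[
\frac{S_{n,m}}{S_n}=m(1-e^{-\lambda})^{m-1}e^{-2\lambda}
\left(1+\frac{5\nu}{2n}\left(\frac{m-1}{e^\lambda-1}-2\right)+O(n^{-2})\right).
\]
\end{corollary}

\subsection{Stockmeyer's conjecture}

Let $r=1$. A score sequence is {\it self-complementary} if
$s_i+s_{n+1-i}=n-1$ for all $i$. Let $S^{\rm sc}_n$ count these, and let
$S^{\rm sc}_{n,1}$ count those that are also strong. Stockmeyer
\cite[Section 6]{Sto23} conjectured that both are $\Theta(2^n/n^{3/4})$, and
his data suggested that their ratio exceeds $0.7$.

\begin{corollary}\label{C_sc}
As $n\to\infty$,
\[
S^{\rm sc}_n\sim\frac{2^{1/4}e^{\lambda/2}}{\Gamma(1/4)}\frac{2^n}{n^{3/4}}
\qquad\text{and}\qquad
\frac{S^{\rm sc}_{n,1}}{S^{\rm sc}_n}\to e^{-\lambda}=0.718\ldots.
\]
\end{corollary}

\subsection{Differential equations}

As noted in \cite{CDFS23}, no closed form for $S(x)$ is known. The slits rule
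out a large class of candidates.

\begin{corollary}\label{C_trans}
For each $r\ge1$, the series $S(x)$ satisfies no non-trivial algebraic
differential equation over $\CC(x)$. In particular, $S_n$ satisfies no
non-trivial linear recurrence of fixed order with polynomial coefficients.
\end{corollary}

\section{Infinite divisibility}\label{S_ID}

As in \cite{Kol23}, we start from the fact that $\log S(x)$ has explicit
non-negative coefficients, so that $(S_n)$ is an infinitely divisible sequence.

Integers $s_1\le\cdots\le s_n$ form a score sequence if and only if
$s_1+\cdots+s_k\ge r\binom k2$ for all $k$, with equality at $k=n$. This is
due to Landau \cite{Lan53} for $r=1$; see Moon \cite{Moo63} and Hakimi
\cite{Hak65} for the extension. Put $y_i=s_i-r(i-1)$, and call a finite integer
sequence $y$ a {\it path} if $y_{i+1}\ge y_i-r$ throughout. Then score
sequences are the paths with non-negative partial sums and total sum $0$.

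Such a path has $y_1\ge0\ge y_n$. So score sequences can be concatenated
freely, and they can be cut wherever a partial sum vanishes. If $I(x)$ is the
generating function of the strong ones, then
\begin{equation}\label{E_renewal}
S(x)=\frac1{1-I(x)},\qquad \sum_nS_{n,m}x^n=I(x)^m.
\end{equation}

We claim no novelty for the next lemma. For $r=1$, it is the recurrence of
\cite{CDFS23}. An exponential formula for dilates of the same polytope is
derived by de Castro \cite{dC26}, and related sums appear in Konvalinka,
Reineke and Tewari \cite{KRT21}. We include a proof by cyclic shifts, an idea
of Kleitman developed in \cite{CDFS23,BDK24}.

\begin{lemma}\label{L_log}
As formal power series, $\log S(x)=\sum_{n\ge1}N_nx^n/n$.
\end{lemma}

\begin{proof}
Let $\mathcal Y_n$ be the set of $y\in\Z^n$ with sum $0$ such that
$y_{i+1}\ge y_i-r$ for all $i$ modulo $n$. It contains the score sequences and
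is closed under cyclic shifts. The shift of $y\in\mathcal Y_n$ that starts
after position $j\in\{1,\ldots,n\}$ is a score sequence exactly when the $j$th
partial sum of $y$ is minimal. If there are $m$ such $j$, then each of these
shifts has $m$ irreducible subscores. Giving each such pair $(y,j)$ weight
$1/m$, and using \eqref{E_renewal}, we get
\[
|\mathcal Y_n|=n\sum_{m=1}^n\frac{S_{n,m}}m=n[x^n]\log S(x).
\]

The cyclic gaps $g_i=y_{i+1}-y_i+r$ are non-negative and sum to $rn$, and
\[
y_1+\cdots+y_n=ny_1+\sum_{i=1}^n(n-i)g_i-r\binom n2.
\]
Hence $\mathcal Y_n$ is in bijection with the gap vectors for which
$\sum_i(n-i)g_i\equiv r\binom n2$ modulo $n$. Therefore
\[
|\mathcal Y_n|=\frac1n\sum_{\omega^n=1}\omega^{-r\binom n2}
[t^{rn}]\prod_{j=0}^{n-1}\frac1{1-t\omega^j}.
\]
If $\omega$ has order $n/d$, then $\omega^{\binom n2}=(-1)^{n+d}$ and the
product is $(1-t^{n/d})^{-d}$. The coefficient is then
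$\binom{pd-1}{d-1}=\frac1p\binom{pd}d$, and so $|\mathcal Y_n|=N_n$.
\end{proof}

Next we continue $\log S(x)$ to the slit disc
\[
\Omega=\{|x|<1\}\setminus\bigcup_{q\ge1}\bigcup_{\zeta\in Z_q}
\{\zeta t:\rho^{1/q}\le t<1\}.
\]
Each compact subset of the unit disc meets only finitely many slits, so
$\Omega$ is a domain. The properties of $L$ and $J$ that we need are collected
in Lemma \ref{L_tech} in Appendix \ref{A_tech}.

\begin{lemma}\label{L_cont}
The function $\Lambda$ is analytic in $\Omega$, and
$\Lambda(x)=\sum_{n\ge1}N_nx^n/n$ for $|x|\le\rho$. It extends continuously to
each side of each slit. At $\zeta t$, with $\zeta\in Z_q$, its boundary values
are $\Lambda(\zeta t)\pm iB_q(t)$, with the plus sign on the counterclockwise
side.
\end{lemma}

\begin{proof}
Since $|L(z)|\le C|z|$ for $|z|\le1$, the series \eqref{E_Lambda} converges
uniformly on compact subsets of the unit disc. For $|x|\le\rho$, insert the
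power series \eqref{E_Lseries} and collect the terms with $md=n$ to obtain
$\sum_nN_nx^n/n$.

By Lemma \ref{L_tech}(ii), the $m$th term of \eqref{E_Lambda} is analytic
except where $\sigma^{m+1}x^m\in[\rho,1)$, and all such $x$ lie on slits. At
$x=\zeta t$, with $\zeta\in Z_q$, the number $\sigma^{m+1}x^m$ is positive
exactly when $m\in M_q$. For these $m$, the boundary values of
$L(\sigma^{m+1}x^m)$ are $L(t^m)\pm iJ(t^m)$. Summing over $m$ completes the
proof.
\end{proof}

\section{Proofs}\label{S_proofs}

Theorem \ref{T_main} rests on the following estimate, which we prove in
Section \ref{S_decay}.

\begin{prop}\label{P_decay}
There is a constant $0<w<1$, depending only on $r$, such that for all $X>0$
and $q\ge1$, with $R=e^{-1/X}$,
\begin{align}
\int_0^1\bigl|e^{\Lambda(Re^{2\pi i\theta})}\bigr|\,d\theta
&\le CX^{-\kappa},\label{E_circle}\\
\sum_{\zeta\in Z_q}\bigl|e^{\Lambda(\zeta R)}\bigr|
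&\le CqX^{-\kappa}\bigl(1+(X/q)^w\bigr).\label{E_rays}
\end{align}
\end{prop}

\begin{proof}[Proof of Theorem \ref{T_main}]
Let $\Phi$ be entire and $\rho<R<1$. Cut the annulus $\rho/2\le|x|\le R$ along
the finitely many rays whose slits meet it. By Lemma \ref{L_cont},
$\Phi(\Lambda(x))$ is analytic in each resulting sector and continuous up to
its boundary. Adding up Cauchy's theorem over the sectors gives
\begin{equation}\label{E_Cauchy}
[x^n]\Phi(\Lambda(x))
=\frac1\pi\sum_{q}\sum_{\zeta\in Z_q}\zeta^{-n}
\int_{\rho^{1/q}}^R\Delta_\zeta(t)\frac{dt}{t^{n+1}}
+\frac1{2\pi i}\oint_{|x|=R}\Phi(\Lambda(x))\frac{dx}{x^{n+1}},
\end{equation}
where the sum is over $q$ with $\rho^{1/q}<R$, and
\[
\Delta_\zeta(t)=
\frac{\Phi(\Lambda(\zeta t)+iB_q(t))-\Phi(\Lambda(\zeta t)-iB_q(t))}{2i}.
\]

Take $\Phi=\exp$. The left side of \eqref{E_Cauchy} is $S_n$, by Lemmas
\ref{L_log} and \ref{L_cont}, and
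$\Delta_\zeta(t)=e^{\Lambda(\zeta t)}\sin B_q(t)$. For fixed $n$, the integral
over the circle tends to $0$ as $R\to1$, by \eqref{E_circle}. By dominated
convergence, it is now enough to show that
\[
T_q^*(n)=\sum_{\zeta\in Z_q}\int_{\rho^{1/q}}^1
\bigl|e^{\Lambda(\zeta t)}\bigr|B_q(t)\frac{dt}{t^{n+1}}
\]
is at most the right side of \eqref{E_bound}, which is summable in $q$.

Put $\beta=\log(1/\rho)$ and substitute $t=\rho^{s/q}$, with $0<s<1$. By
\eqref{E_rays} with $X=q/(\beta s)$,
\[
\sum_{\zeta\in Z_q}\bigl|e^{\Lambda(\zeta t)}\bigr|\le Cq^{1-\kappa}s^{-w}.
\]
By Lemma \ref{L_tech}(ii), $J(t^{kq})=J(\rho^{ks})$ vanishes for $k\ge1/s$ and
is at most $C(1-s)^{3/2}$ for all $k\ge1$. Every element of $M_q$ is a multiple
of $q$, so
\[
0\le B_q(t)\le\sum_{k<1/s}\frac{J(\rho^{ks})}{kq}
\le\frac Cq(1-s)^{3/2}\log(e/s).
\]
Finally, $|dt/t|=\beta\,ds/q$ and $t^{-n}=\rho^{-n/q}e^{-\beta(1-s)n/q}$.
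Altogether,
\[
T_q^*(n)\le C\frac{\rho^{-n/q}}{q^{1+\kappa}}
\int_0^1s^{-w}\log(e/s)(1-s)^{3/2}e^{-\beta(1-s)n/q}\,ds.
\]
Since $w<1$, the range $s\le1/2$ contributes at most $Ce^{-\beta n/(2q)}$ to the
integral. The range $s\ge1/2$ contributes at most $C(1+n/q)^{-5/2}$. This gives
the required bound.
\end{proof}

\subsection{Decay at the unit circle}\label{S_decay}

Although $L(0)=0$, the real part of $L$ has a strictly negative mean on the
unit circle, because the cut of $L$ enters the unit disc. This is the source
of the exponent $\kappa$.

Let $\psi(v)=v$ for $0\le v\le1$ and $\psi(v)=2-1/v$ for $v\ge1$. Put
\[
a_k=\frac1\pi\int_0^{\pi/p}\psi(h(\alpha)^k)\,d\alpha,\qquad k\ge1,
\]
and note that $0<a_k<2/p\le1$.

\begin{lemma}\label{L_Fourier}
Uniformly in real $\theta$ and $0\le\delta\le1$,
\[
\Re L(e^{-\delta+i\theta})
=-\frac{\pi^2\kappa}6+\sum_{k=1}^\infty\frac{a_k}{k^2}\cos k\theta
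+O(\sqrt\delta).
\]
\end{lemma}

\begin{proof}
For $0<s\ne1$,
\[
-\log|1-se^{i\theta}|
=-\log_+s+\sum_{k=1}^\infty\frac{\min\{s,1/s\}^k}{k}\cos k\theta.
\]
Integrate against $ds/s$ over $(0,v)$. The series can be integrated termwise,
by absolute convergence, and we get
\[
\Re\Li(ve^{i\theta})
=-\frac12(\log_+v)^2+\sum_{k=1}^\infty\frac{\psi(v^k)}{k^2}\cos k\theta.
\]
Setting $v=h(\alpha)$ and integrating over $\alpha$ proves the case $\delta=0$.
The function $u\mapsto\psi(e^u)$ is $1$-Lipschitz with values in $[0,2]$. So,
for $v\le1/\rho$, replacing $v$ by $ve^{-\delta}$ changes the right side by at
most $C\delta+\sum_k\min\{2,k\delta\}/k^2\le C\sqrt\delta$.
\end{proof}

The non-constant Fourier modes can make $e^\Lambda$ large near roots of unity.
The next lemma will show that these peaks are integrable. Let $\mu$ be the
M\"obius function and $\tau(j)$ the number of divisors of $j$. Put
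\[
w_j=\frac1{j^2}\sum_{\substack{kd=j\\ \sigma^k\mu(d)=1}}a_k
\le\frac{\tau(j)}{j^2},
\qquad w=\sum_{j=1}^\infty w_j.
\]

\begin{lemma}\label{L_w}
For every $r\ge1$, we have $0<w<1$.
\end{lemma}

\begin{proof}
Clearly $w\ge a_2/4>0$. From $\sum_d\mu(d)/d^2=6/\pi^2$ and
$\sum_d\mu(d)^2/d^2=15/\pi^2$, we get
\[
\sum_{\mu(d)=1}\frac1{d^2}=\frac{21}{2\pi^2},\qquad
\sum_{\mu(d)=-1}\frac1{d^2}=\frac{9}{2\pi^2}.
\]
If $r$ is odd, we separate even and odd $k$. The strict inequality $a_k<1$
gives
\[
w<\frac{\pi^2}{24}\cdot\frac{21}{2\pi^2}+\frac{\pi^2}8\cdot\frac9{2\pi^2}=1.
\]
If $r$ is even, then
\[
w\le\frac{\pi^2}6\cdot\frac{21}{2\pi^2}\sup_ka_k=\frac74\sup_ka_k.
\]
For $r\ge4$, this is at most $7/10$. For $r=2$, the function $h$ is decreasing
and $h(\pi/4)=1/2$. Hence
$a_k\le\frac1\pi(2\cdot\frac\pi4+\frac12\cdot\frac\pi{12})=\frac{13}{24}$, and
$w\le91/96$.
\end{proof}

Let $\|\theta\|$ be the distance from $\theta$ to the nearest integer. For
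$X\ge1$, put
\[
H(\theta)=\min\{X,1/\|\theta\|\}\ge1.
\]

\begin{proof}[Proof of Proposition \ref{P_decay}]
If $X<1$, then $\Lambda$ is uniformly bounded on $|x|=R$, and both claims
follow since $|Z_q|\le2q$. So let $X\ge1$, and write
$x=\sigma Re^{2\pi i\theta}$. Then
$\sigma^{m+1}x^m=\sigma e^{-m/X}e^{2\pi im\theta}$. All error terms below are
uniform in $X$ and $\theta$.

The terms $m>X$ of \eqref{E_Lambda} contribute
$O(\sum_{m>X}e^{-m/X}/m)=O(1)$. To the others we apply Lemma \ref{L_Fourier}
with $\delta=m/X$, at a total cost of $O(\sum_{m\le X}(mX)^{-1/2})=O(1)$. Thus
\[
\Re\Lambda(x)=\sum_{m\le X}\frac{\varphi(m)}{m^2}
\left(-\frac{\pi^2\kappa}6
+\sum_{k=1}^\infty\frac{\sigma^ka_k}{k^2}\cos(2\pi km\theta)\right)+O(1).
\]
Lemma \ref{L_totient}, applied at $0$ and at each $k\theta$, turns this into
\[
\Re\Lambda(x)=-\kappa\log X
+\sum_{k,d\ge1}\frac{\sigma^k\mu(d)a_k}{(kd)^2}\log H(kd\theta)+O(1).
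\]
Since $\log H\ge0$, discarding the terms with negative coefficients gives an
upper bound. By Jensen's inequality with weights $w_j/w$,
\begin{equation}\label{E_point}
\bigl|e^{\Lambda(x)}\bigr|
\le CX^{-\kappa}\prod_{j=1}^\infty H(j\theta)^{w_j}
\le CX^{-\kappa}\sum_{j=1}^\infty\frac{\tau(j)}{j^2}H(j\theta)^w.
\end{equation}
The integral $\int_0^1\|j\theta\|^{-w}d\theta$ does not depend on $j$, and it
is finite by Lemma \ref{L_w}. Integrating \eqref{E_point} proves
\eqref{E_circle}.

If $\zeta\in Z_q$, then $(\sigma\zeta)^{2q}=1$, so $x=\zeta R$ corresponds to
$\theta=b/(2q)$ for an integer $b$. Let $g=\gcd(j,2q)$. As $b$ runs through the
residues modulo $2q$, the number $jb/(2q)$ modulo $1$ takes each multiple of
$g/(2q)$ exactly $g$ times. Hence
\[
\sum_{b=1}^{2q}H\left(\frac{jb}{2q}\right)^w
\le gX^w+2g\sum_{1\le\ell\le q/g}\left(\frac{2q}{g\ell}\right)^w
\le gX^w+Cq.
\]
Since $g\le\min\{j,2q\}\le j^w(2q)^{1-w}$, this is at most
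$Cqj^w(1+(X/q)^w)$. Also $\sum_j\tau(j)j^{w-2}<\infty$, as $w<1$. Summing
\eqref{E_point} over $b$ proves \eqref{E_rays}.
\end{proof}

\subsection{Truncation and expansions}

\begin{proof}[Proof of Corollary \ref{C_trunc}]
By Theorem \ref{T_main}, for all $n\ge0$ and $Q\ge1$,
\begin{equation}\label{E_tail}
\left|S_n-\sum_{q=1}^QT_q(n)\right|\le C\rho^{-n/(Q+1)}Q^{-\kappa}.
\end{equation}
For \eqref{E_trunc}, use this with $Q+1$ in place of $Q$, and bound
$T_{Q+1}(n)$ by \eqref{E_bound}. If instead $Q=\lfloor cn/\log n\rfloor$, then
the right side of \eqref{E_tail} is
$O(n^{c^{-1}\log(1/\rho)-\kappa}(\log n)^\kappa)$, which tends to $0$.
\end{proof}

We will use Watson's lemma in the following form. If $f$ is integrable on
$(0,b)$ and equals a convergent series $\sum_{k\ge0}f_ku^{k+3/2}$ for small
$u>0$, then for each $K$,
\begin{equation}\label{E_Watson}
\int_0^bf(u)e^{-nu}\,du
=\sum_{k=0}^{K-1}\frac{f_k\Gamma(k+5/2)}{n^{k+5/2}}+O(n^{-K-5/2}).
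\end{equation}
Below, $A$ and $G$ are the analytic functions in Lemma \ref{L_tech}(iii).

\begin{proof}[Proof of Corollary \ref{C_exp}]
Substituting $t=\rho^{1/q}e^u$ in \eqref{E_Tq} gives
\[
T_q(n)=\rho^{-n/q}\sum_{\zeta\in Z_q}\zeta^{-n}
\int_0^{\log(1/\rho)/q}f_\zeta(u)e^{-nu}\,du,
\]
where $f_\zeta(u)=\pi^{-1}e^{\Lambda(\zeta t)}\sin B_q(t)$ is integrable by
Theorem \ref{T_main}.

Let $u\ge0$ be small, and consider \eqref{E_Lambda} at $x=\zeta t$. For $m<q$,
the argument of $L$ is off the positive axis. For $m>q$, it lies in $|z|<\rho$.
The term $m=q$ is $\varphi(q)A(qu)/q^2$. So $\Lambda(\zeta t)$ is a convergent
power series in $u$. Similarly, only $m=q$ contributes to $B_q$, and
\[
B_q(t)=\frac{\varphi(q)}{\sqrt q}u^{3/2}G(qu).
\]
As the sine is odd, $f_\zeta(u)/u^{3/2}$ is a convergent power series, with
constant term
\[
\frac{2\varphi(q)}{3\pi}\sqrt{\frac2{rpq}}\,e^{\Lambda(\zeta\rho^{1/q})}.
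\]
The expansion of $T_q(n)$ and the value of $c_{q,0}$ now follow from
\eqref{E_Watson}, since $\Gamma(5/2)=3\sqrt\pi/4$ and $\zeta^{2q}=1$.

For $q=1$, we have $Z_1=\{1\}$. By Lemma \ref{L_tech}(iii), the left and right
derivatives of $\Lambda(\rho e^u)$ at $u=0$ are finite and equal. The left one
is $\nu$, by Lemma \ref{L_cont} and monotone convergence. Hence
\begin{equation}\label{E_nu}
\Lambda(\rho e^u)=\lambda+\nu u+O(u^2),\qquad u\downarrow0.
\end{equation}
The relative correction to $T_1(n)$ of order $1/n$ therefore has coefficient
$\frac52(\nu+G'(0)/G(0))$. By \eqref{E_G}, and \eqref{E_trunc} with $Q=1$, we
obtain \eqref{E_second}.
\end{proof}

\subsection{Irreducible subscores}

\begin{proof}[Proof of Corollary \ref{C_irr}]
Let $\Phi$ be entire and real on the real axis, with $\Phi'(\lambda)\ne0$. Use
\eqref{E_Cauchy} with a fixed $R\in(\rho,\rho^{1/2})$. The circle contributes
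$O(R^{-n})$, only $\zeta=1$ appears, and $B_1=J$ on $[\rho,R]$. By
\eqref{E_nu},
\[
\Delta_1(\rho e^u)=u^{3/2}G(u)
\bigl(\Phi'(\lambda)+\nu\Phi''(\lambda)u+\cdots\bigr),
\]
where the last factor is a convergent power series. By \eqref{E_Watson},
\[
[x^n]\Phi(\Lambda(x))=\frac{\Phi'(\lambda)\rho^{-n}}{\sqrt{2\pi rp}\,n^{5/2}}
\left(1+\frac5{2n}\left(\nu\frac{\Phi''(\lambda)}{\Phi'(\lambda)}
+\frac{G'(0)}{G(0)}\right)+O(n^{-2})\right).
\]
The choice $\Phi=\exp$ gives $S_n$. By \eqref{E_renewal}, the choice
$\Phi(z)=(1-e^{-z})^m$ gives $S_{n,m}$, and in this case
\[
\Phi'(\lambda)=me^{-\lambda}(1-e^{-\lambda})^{m-1},\qquad
\frac{\Phi''(\lambda)}{\Phi'(\lambda)}=\frac{m-1}{e^\lambda-1}-1.
\]
Dividing the two estimates proves the result.
\end{proof}

\subsection{Self-complementary scores}

Here $r=1$. We split a path at its minimum partial sum, as in the classical
Wiener--Hopf factorization. A related use of symmetry leads to the exponent
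$3/4$ for graphical sequences in Balister, Donderwinkel, Groenland, Johnston
and Scott \cite{BDGJS}.

\begin{prop}\label{P_sc}
Let $E(x)=\sum_{k\ge0}S^{\rm sc}_{2k}x^k$. Then
\[
E(x)^2=\frac{S(x)}2\left(1+\frac1{\sqrt{1-4x}}\right),\qquad
\sum_{k\ge0}S^{\rm sc}_{2k+1}x^k=\frac{2E(x)}{1+\sqrt{1-4x}}.
\]
Dividing the generating functions of $S^{\rm sc}_{2k}$ and $S^{\rm sc}_{2k+1}$
by $S(x)$ gives those of $S^{\rm sc}_{2k,1}$ and $S^{\rm sc}_{2k+1,1}$, with
the convention $S^{\rm sc}_{0,1}=1$.
\end{prop}

\begin{proof}
Let $\mathcal W$ consist of the empty path and the paths $(y_1,\ldots,y_k)$
with $y_1\ge0\ge y_k$. The latter correspond to sequences
$0\le s_1\le\cdots\le s_k\le k-1$, of which there are $\binom{2k-1}k$. So
$\mathcal W$ has generating function $W(x)=\frac12(1+(1-4x)^{-1/2})$. It is
closed under concatenation and under the reflection
$(y_1,\ldots,y_k)\mapsto(-y_k,\ldots,-y_1)$. Let $\mathcal E$ and
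$\mathcal E^+$ consist of the paths in $\mathcal W$ whose non-empty partial
sums are all non-negative and all positive, respectively.

A score sequence is self-complementary when $y_{n+1-i}=-y_i$, and is then
determined by its first $k=\lfloor n/2\rfloor$ entries. These form a path with
non-negative partial sums. The only further condition is $y_k\le0$ if $n$ is
even, and $y_k\le1$ if $n$ is odd. Thus $\mathcal E$ has generating function
$E$.

For odd $n$, cut the first half after its last non-positive entry (or at the
start, if there is none). This leaves an arbitrary element of $\mathcal E$,
followed by a path of positive entries which is empty or ends in $1$. Read
backwards, the second path starts at $1$ and rises by at most $1$ at each
step. Such sequences are counted by the Catalan numbers, which proves the
second identity.

For either parity, the score sequence is strong exactly when all non-empty
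partial sums of its first half are positive. Cutting the first half at its
last vanishing partial sum proves the final claim. In particular,
$\mathcal E^+$ has generating function $E/S$.

Finally, cut $y\in\mathcal W$ where its partial sums, including the empty one,
first attain their minimum. The first piece is the reflection of a path in
$\mathcal E^+$, and the second is in $\mathcal E$. Every such pair arises
exactly once, so $W=E^2/S$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C_sc}]
We use the transfer theorem of \cite{FO90}: if $f$ is analytic in
$\{|x|<1/2\}\setminus[1/4,1/2)$ and $f(x)\sim c(1-4x)^{-1/4}$ as $x\to1/4$ in
this domain, with $c\ne0$, then $[x^k]f\sim c4^kk^{-3/4}/\Gamma(1/4)$.

This domain lies in $\Omega$, and $\Re W>0$ there. Also $\Lambda(x)\to\lambda$
as $x\to1/4$. So the theorem applies to $E=e^{\Lambda/2}\sqrt W$ and
$E/S=e^{-\Lambda/2}\sqrt W$, with $c=e^{\pm\lambda/2}/\sqrt2$. Setting $n=2k$
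gives the result for even $n$. For $n=2k+1$, the Catalan factor doubles $c$,
and $2\cdot4^k=2^n$, so the same formulas hold.
\end{proof}

\subsection{Differential equations}

The idea is that the terms of \eqref{E_Lambda} can be moved to other branches
independently of one another.

\begin{proof}[Proof of Corollary \ref{C_trans}]
The ratio of consecutive coefficients in \eqref{E_Lseries} is a rational
function of $d$ with limit $1/\rho$. So $L(z)/z$ is a hypergeometric series of
type ${}_{j+1}F_j$ in $z/\rho$, and $L$ continues analytically along every path
that avoids $0$ and $\rho$. Hence the $m$th term $\Lambda_m$ of
\eqref{E_Lambda} continues along every path that avoids
$\Sigma_m=\{0\}\cup\{x:\sigma^{m+1}x^m=\rho\}$. The non-zero points of
$\Sigma_m$ lie on slits and have modulus $\rho^{1/m}$.

Let $U$ be the disc $|x-\rho/2|<\rho/2$. For each $q$, choose
$x_q=\zeta\rho^{1/q}$ with $\zeta\in Z_q$. Let $\gamma_q$ be a loop that runs
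in $\Omega\setminus\{0\}$ from $\rho/2$ to a point near $x_q$, goes once around
a small circle centered at $x_q$, and returns the way it came. For $m\ne q$,
this loop is contractible in $\CC\setminus\Sigma_m$, so it fixes every branch
of $\Lambda_m$. By Lemma \ref{L_tech}(iii), $\Lambda_q$ has a square root
branch point at $x_q$. So $\gamma_q$ takes $\Lambda_q$ to $\Lambda_q+g_q$, for
some non-zero analytic $g_q$ on $U$, and takes $g_q$ to $-g_q$. It fixes $g_m$
for $m\ne q$, and therefore $g_1,g_2,\ldots$ are linearly independent over
$\CC$.

Suppose that $S$ satisfies an algebraic differential equation. Since
$\Lambda'=S'/S$, so does $\Lambda$. Write this equation as
$P(x,v(\Lambda))=0$, where $v(f)=(f,f',\ldots,f^{(k)})$ and the polynomial $P$
has total degree $D\ge1$ in $v$. The series \eqref{E_Lambda} can be continued
termwise along each $\gamma_q$, because its tail is analytic in a disc
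containing the loop. It follows that
\[
P\Bigl(x,v(\Lambda)+\sum_{q\in F}v(g_q)\Bigr)=0
\]
for every finite set $F$. Take the alternating sum over all subsets $F$ of a
set of $D$ distinct indices $q_1,\ldots,q_D$. The result is
\[
\widetilde P(v(g_{q_1}),\ldots,v(g_{q_D}))=0,
\]
where $\widetilde P$ is the non-zero symmetric $D$-linear form obtained by
polarizing the top degree part of $P$.

Let $\mathcal K$ be the field of meromorphic functions on $U$. Linearly
independent analytic functions have a non-zero Wronskian, so any $k+1$ of the
vectors $v(g_q)$ form a basis of $\mathcal K^{k+1}$. Letting $q_1,\ldots,q_D$
range over $D$ disjoint sets of size $k+1$, we conclude that $\widetilde P=0$,
a contradiction.

The last claim follows, as a linear recurrence with polynomial coefficients
would give a linear differential equation for $S$.
\end{proof}

\appendix

\section{Technical estimates}\label{A_tech}

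The function $h$ is familiar from the parametrization of the Fuss--Catalan
densities (see, e.g., Neuschel \cite{Neu14}), and the integral \eqref{E_binom}
below is known. We prove what we use.

\begin{lemma}\label{L_tech}
The function $h$ decreases from $1/\rho$ to $0$ on $(0,\pi/p)$, and the
following hold.
\begin{enumerate}
\item[(i)] We have $|L(z)|\le C|z|$ for $|z|\le1$, and
\begin{equation}\label{E_Lseries}
L(z)=\sum_{d=1}^\infty\binom{pd}{d}\frac{z^d}{pd^2},\qquad|z|\le\rho,
\end{equation}
where the series converges absolutely.
\item[(ii)] The function $L$ is analytic off $[\rho,\infty)$. It extends
continuously to the positive axis from above and below, with boundary values
$L(t)\pm iJ(t)$. Also, $J=0$ on $[0,\rho]$, and $0\le J(\rho e^u)\le u^{3/2}$
for $u\ge0$.
\item[(iii)] There are functions $A$ and $G$, analytic near $0$, such that
\[
L(\rho e^u)=A(u)+(-u)^{3/2}G(u)
\]
for small $u\notin[0,\infty)$, while $L(\rho e^u)=A(u)$ and
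$J(\rho e^u)=u^{3/2}G(u)$ for small $u\ge0$. Moreover,
\begin{equation}\label{E_G}
G(u)=\frac23\sqrt{\frac2{rp}}\left(1-\frac{rp+1}{30rp}u+O(u^2)\right).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
By the product formula for the sine,
$-\log(\sin x/x)=\sum_{k\ge1}b_kx^{2k}$ for $|x|<\pi$, where $b_1=1/6$,
$b_2=1/180$ and all $b_k>0$. Hence $\eta(\alpha)=-\log(\rho h(\alpha))$
satisfies
\begin{equation}\label{E_eta}
\eta(\alpha)=\sum_{k=1}^\infty b_k(p^{2k+1}-r^{2k+1}-1)\alpha^{2k}
=\frac{rp}2\alpha^2+\frac{rp(rp+1)}{36}\alpha^4+\cdots.
\end{equation}
All the coefficients are positive and $h(\pi/p)=0$, which proves the claim
about $h$.

(i) The closed curve $z=e^{ip\alpha}\sin(\alpha)/\sin(r\alpha)$, for
$|\alpha|\le\pi/p$, winds once around $0$. On it,
$1+z=e^{i\alpha}\sin(p\alpha)/\sin(r\alpha)$, and so $(1+z)^p/z=h(\alpha)$.
The function $h$ is even, and $z'(\alpha)/z(\alpha)$ is $ip$ plus an odd
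function. Therefore
\begin{equation}\label{E_binom}
\binom{pd}d=\frac1{2\pi i}\oint\frac{(1+z)^{pd}}{z^d}\frac{dz}z
=\frac p\pi\int_0^{\pi/p}h(\alpha)^d\,d\alpha.
\end{equation}
Expanding $\Li$ in the definition of $L$ gives \eqref{E_Lseries}. Since $\Li$
is bounded on bounded sets, we also get $|L(z)|\le C|z|$ for $|z|\le1$.

(ii) The dilogarithm is analytic off $[1,\infty)$. It extends continuously to
the closed upper and lower half-planes, with values $\Li(t)\pm i\pi\log_+t$ at
$t>0$. As $0\le h\le1/\rho$, the claims about $L$ follow, and $J=0$ on
$[0,\rho]$. For $u\ge0$,
\[
J(\rho e^u)=\int_0^{\pi/p}\max\{u-\eta(\alpha),0\}\,d\alpha
=\int_0^u\eta^{-1}(v)\,dv.
\]
This is at most $u^{3/2}$, since $\eta(\alpha)\ge\alpha^2$.

(iii) Inverting \eqref{E_eta} as a series in $\alpha^2$ gives
\[
\eta^{-1}(v)=\sqrt{\frac{2v}{rp}}\left(1-\frac{rp+1}{18rp}v+\cdots\right),
\]
where the last factor is analytic near $0$. Integrating, we get
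$J(\rho e^u)=u^{3/2}G(u)$, with $G$ as in \eqref{E_G}. The principal branch of
$(-u)^{3/2}$ has boundary values $\pm iu^{3/2}$ at $u\ge0$. So, by (ii), the
function $A(u)=L(\rho e^u)-(-u)^{3/2}G(u)$ has the same boundary value
$L(\rho e^u)$ from both sides. By Morera's theorem, it extends analytically to
a neighborhood of $0$.
\end{proof}

\begin{lemma}\label{L_totient}
Uniformly in $X\ge1$ and real $\theta$, with $H(\theta)=\min\{X,1/\|\theta\|\}$,
\[
\sum_{m\le X}\frac{\varphi(m)}{m^2}\cos(2\pi m\theta)
=\sum_{d=1}^\infty\frac{\mu(d)}{d^2}\log H(d\theta)+O(1).
\]
\end{lemma}

\begin{proof}
We first check that
\begin{equation}\label{E_cos}
\sum_{\ell\le X}\frac{\cos(2\pi\ell\theta)}\ell=\log H(\theta)+O(1).
\end{equation}
Since $\cos(2\pi\ell\theta)=1+O(\ell\|\theta\|)$, the terms $\ell\le H(\theta)$
give $\log H(\theta)+O(1)$. If there are other terms, then
$H(\theta)=1/\|\theta\|$. The partial sums of $\cos(2\pi\ell\theta)$ are
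$O(1/\|\theta\|)$, so these terms give $O(1)$, by partial summation.

Next, since $\varphi(m)/m=\sum_{d\mid m}\mu(d)/d$, the sum in the lemma equals
\[
\sum_{d=1}^\infty\frac{\mu(d)}{d^2}
\sum_{\ell\le X/d}\frac{\cos(2\pi\ell d\theta)}\ell.
\]
Extending the inner sum to $\ell\le X$ changes it by at most $1+\log d$, for a
total error of $O(1)$. Now apply \eqref{E_cos} at each $d\theta$.
\end{proof}

\end{document}
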